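\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{{\sf E}}
\def\cost{\operatorname{cost}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Deterministic Least Squares for Distributed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study least squares regression in $d$ variables when the rows of the data are divided among $s$ servers that communicate with a coordinator. The known deterministic protocols either pay a power of the condition number $\kappa$ or have every server send about $d^2$ numbers, while the known lower bounds for approximate solutions are linear in $d$ and do not grow with $\kappa$. We close this gap for all $s\ge d$ and $\kappa\ge d^{15}$: computing the solution to distance $\eps$ deterministically takes $\Theta(sd^2\log\kappa+sd\log(1/\eps))$ bits. In particular, sending rounded Gram matrices is optimal even for constant $\eps$, and the known randomized protocols with about $sd+d^2$ communication cannot be derandomized. The same argument gives the deterministic complexity of computing a top principal component with a small eigengap.
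\end{abstract}

\section{Introduction}

When a data set is spread over many servers, the cost of fitting a model to it is often dominated by communication. A gradient method sends $d$ numbers per server in each iteration, but needs many iterations on ill-conditioned data. A second-order method removes this dependence by sending a $d\times d$ matrix from every server. We ask whether a deterministic protocol can avoid both costs.

We consider the simplest case, least squares. Server $t$ holds a matrix $A_t$ with $d$ columns and a vector $b_t$, scaled so that $\|A_t\|\le1$ and $\|b_t\|\le1$. Norms are Euclidean for vectors and spectral for matrices, and logarithms are to base $2$. Let
\[
H=\frac1s\sum_{t=1}^sA_t^TA_t,\qquad x^*=\arg\min_x\sum_{t=1}^s\|A_tx-b_t\|^2 .
\]
We are promised that $H\succeq I/\kappa$ and $\|x^*\|\le1$, so $\kappa$ bounds the condition number of $H$. The goal is to output $x$ with $\|x-x^*\|\le\eps$. We call this problem ${\rm LS}(\kappa,\eps)$.

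The bit complexity of distributed optimization was first studied by Tsitsiklis and Luo \cite{TL87}, for two processors. For $s$ servers, Alistarh and Korhonen \cite{AK21} proved a lower bound of $\Omega(sd\log(1/\eps))$ when $\eps$ is polynomially small in $s$. They also gave a deterministic gradient method whose cost exceeds this by a factor of about $\kappa\log\kappa$. Their hard instances have condition number $1$, and they left the dependence on $\kappa$ open. Alimisis, Davies and Alistarh \cite{ADA21} showed that a quantized preconditioner solves least squares deterministically with
\[
O\big(sd^2\log(sd\kappa)+sd\log(s\kappa)\log(1/\eps)\big)
\]
bits, up to normalization inside the logarithms. They extended the approach to Newton's method, and asked whether the factors $d^2$ and $\log\kappa$ in its cost can be removed.

With randomness, the term $sd^2$ is known to be avoidable. For inputs with $L$-bit entries, Ghadiri et al.\ \cite{GLPSWY24} solve least squares with $\tilde O(sd(L+\log\kappa)\log(1/\eps)+d^2L)$ bits. Vempala, Wang and Woodruff \cite{VWW20} showed that deterministic protocols need $\tilde\Theta(sd^2L)$ bits to solve a linear system \emph{exactly}. Their proof is a reduction from equality, and it uses the fact that an exact solution can take about $d^2L$ bits to write down.

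No argument of that kind extends to approximate solutions, because these have short certificates. The coordinator can check a candidate $x$ by broadcasting it and collecting rounded gradients, which costs $O(sd\log(d\kappa/\eps))$ bits. Fooling sets and bounds on the size of rectangles therefore stop at this value. A stronger bound has to show that a certificate is hard to \emph{find}.

\paragraph{Model.}
Each server has a private link to a coordinator, who holds no input and produces the output. In each step the coordinator either halts or selects a server, and one bit crosses that server's link. The direction of this bit is determined by the earlier bits on the link. A bit sent by a server is a function of its input and of those earlier bits. The coordinator's actions may depend on everything it has seen. Protocols with variable-length messages, as in \cite{AK21}, can be put in this form at a constant-factor loss. The cost of a protocol is the largest total number of bits sent on an input that satisfies the promises. We place no limit on rounds or on local computation.

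\paragraph{Our Results}
\paragraph{Least squares.}
Our main result determines the deterministic complexity up to a constant factor.

\begin{theorem}\label{thm:main}
Let $s\ge d\ge512$, $\kappa\ge d^{15}$ and $0<\eps\le1/3$. The deterministic communication complexity of ${\rm LS}(\kappa,\eps)$ is
\[
\Theta\big(sd^2\log\kappa+sd\log(1/\eps)\big).
\]
\end{theorem}

The upper bound is a sharper version of the protocol of \cite{ADA21}. The main contribution is the first term of the lower bound, which we prove in the following form.

\begin{theorem}\label{thm:lower}
Let $s\ge16$, $d\ge512$ and $\kappa\ge d^{15}$. Every deterministic protocol for ${\rm LS}(\kappa,1/3)$ communicates $\Omega(sd\min\{s,d\}\log\kappa)$ bits. This holds even if the system $A_tx=b_t$, $t=1,\ldots,s$, is promised to be consistent, and its entries are $O(\log\kappa)$-bit integers up to a common scale factor.
\end{theorem}

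For $s=d$ and $\kappa=d^{15}$, deterministic protocols thus need $\Omega(d^3\log d)$ bits on inputs that the randomized protocol of \cite{GLPSWY24} solves with $\tilde O(d^2)$ bits. Some lower limit on $\kappa$ is needed, since the gradient method of \cite{AK21} is cheaper for small $\kappa$. We have not optimized the exponent $15$. For $s<d$, our bounds leave a gap of a factor $d/s$.

The proof is an adversary argument. All servers start with the same matrix $G$, and each column of $G$ gives a solution. When the protocol is about to confirm a column, the adversary spoils that column by changing the inputs of a few servers, consistently with the bits already sent. Each such event shows that the transcripts of many other servers determine one more column of $G$. Retiring a coordinate once the remaining ones determine it is in the spirit of the thickness argument of Raz and McKenzie \cite{RM99}.

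The difficulty is conditioning. To stay consistent with the transcript, the adversary may also have to alter columns that it spoiled earlier. This produces a triangular system whose condition number can be exponential in $d$. We add a repair step that keeps the condition number polynomial, and show by a determinant argument that at most half of the columns are spent on repairs.

\paragraph{Strongly convex optimization and principal components.}
The next theorem assumes that each local function is strongly convex, as the Newton method of \cite{ADA21} does. It shows that neither $d^2$ nor $\log\kappa$ can be removed from the total communication of a deterministic method at high accuracy.

\begin{theorem}\label{thm:convex}
Let $s\ge d\ge512$ and $\kappa\ge d^{16}$. Suppose server $t$ holds a quadratic $f_t$ with $I/\kappa\preceq\nabla^2f_t\preceq I$, and the minimizer of $f=\frac1s\sum_tf_t$ lies in the unit ball. Every deterministic protocol that finds $x$ with $f(x)\le\min f+1/\kappa$ communicates $\Omega(sd^2\log\kappa)$ bits.
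\end{theorem}

For principal components, we again find that sending rounded matrices is optimal.

\begin{theorem}\label{thm:pca}
Let $s\ge d\ge512$ and $0<\gamma\le d^{-15}$. Suppose server $t$ holds a symmetric $d\times d$ matrix $C_t$ with $0\preceq C_t\preceq I$, and the two largest eigenvalues of $\frac1s\sum_tC_t$ differ by at least $\gamma$. Let $u$ be a unit top eigenvector. The deterministic communication complexity of finding a unit vector $v$ with $|u\cdot v|\ge0.9$ is $\Theta(sd^2\log(1/\gamma))$.
\end{theorem}

\section{Least Squares}

\subsection{Upper bound for least squares}

The protocol is iterative refinement with a rounded preconditioner. As in \cite{AK21,ADA21}, each message is encoded relative to the previous one. We make the preconditioner accurate enough that an iteration gains as many digits as it transmits.

Put $H_t=A_t^TA_t$ and $h_t=A_t^Tb_t$, and let $N$ be the least power of two with $N\ge8d\kappa$. We write $[y]_\delta$ for $y$ with each entry rounded to a nearest multiple of $\delta$.

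\begin{center}
\fbox{\parbox{0.95\textwidth}{
\medskip
{\sc Refine($\kappa$, $\eps$)}
\begin{enumerate}
\item Server $t$ sends $[H_t]_{N^{-2}}$. The coordinator computes the average $\tilde H$ of these matrices. All parties set $x_0=0$ and $g_{t,-1}=0$.
\item For $k=0,1,\ldots,\lceil\log(1/\eps)/\log N\rceil-1$, with $\delta=N^{-k-2}$:
\begin{enumerate}
\item Server $t$ computes $g_{t,k}=[H_tx_k-h_t]_\delta$ and sends $g_{t,k}-g_{t,k-1}$.
\item The coordinator computes $g_k=\frac1s\sum_tg_{t,k}$ and $x_{k+1}=[x_k-\tilde H^{-1}g_k]_\delta$. It sends $x_{k+1}-x_k$ to every server.
\end{enumerate}
\item The coordinator outputs the last iterate.
\end{enumerate}
}}
\end{center}

\begin{lemma}\label{lem:upper}
{\sc Refine} solves ${\rm LS}(\kappa,\eps)$ with $O(sd^2\log(2d\kappa)+sd\log(1/\eps))$ bits.
\end{lemma}

\begin{proof}
We have $\|\tilde H-H\|\le dN^{-2}\le1/(2\kappa)$, so $\|\tilde H^{-1}\|\le2\kappa$. We show by induction that $\|x_k-x^*\|\le N^{-k}$, which is true for $k=0$. By the normal equations, $g_k=H(x_k-x^*)+\xi$ with $\|\xi\|\le d\delta$. Hence
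\[
\|x_k-\tilde H^{-1}g_k-x^*\|=\big\|\tilde H^{-1}\big((\tilde H-H)(x_k-x^*)-\xi\big)\big\|\le4d\kappa N^{-k-2}\le\tfrac12N^{-k-1}.
\]
Rounding adds at most $d\delta\le\frac18N^{-k-1}$. This completes the induction, and the output is within $\eps$ of $x^*$.

Step 1 costs $O(sd^2\log N)$ bits. In iteration $k$, every number sent is a multiple of $N^{-k-2}$. Its absolute value is $O(N^{-k+1})$, because $\|H_t\|\le1$, $\|h_t\|\le1$ and $\|x_k-x_{k-1}\|\le2N^{-k+1}$ for $k\ge1$. So an iteration costs $O(sd\log N)$ bits, and there are at most $1+\log(1/\eps)/\log N$ iterations.
\end{proof}

\subsection{Lower bound for least squares}

Fix $s\ge16$, $d\ge512$ and an integer $q\ge1$. Set
\[
Q=2^q,\qquad r=\lfloor\min\{s,d\}/8\rfloor,\qquad m=d-r,\qquad\theta=\frac1{dQ}.
\]
Note that $r\ge2$. Write $x=(z,w)\in\R^r\times\R^m$, and let $e_1,\ldots,e_r$ be the standard basis of $\R^r$.

Server $t$ holds a matrix $G_t\in\{0,\ldots,Q-1\}^{m\times r}$. This matrix represents the $m+1$ equations
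\begin{equation}\label{eq:system}
w-\theta G_tz=0,\qquad z_1+\cdots+z_r=\tfrac12 .
\end{equation}
Let $A_tx=b_t$ be the system (\ref{eq:system}) divided by $\sqrt{2d}$. The coefficient matrix of (\ref{eq:system}) has squared Frobenius norm at most $d+1$, so $\|A_t\|\le1$. Also $\|b_t\|\le1$, and each column of $\theta G_t$ has norm at most $1/\sqrt d$.

Call the input $(G_1,\ldots,G_s)$ \emph{good} if all the $G_t$ have the same $j$-th column for some $j$, and $H\succeq I/(d^{14}Q^8)$. In this case the vector
\begin{equation}\label{eq:solution}
x^*=\tfrac12\,(e_j,\ \theta G_1e_j)
\end{equation}
satisfies all the equations and has norm at most $1$. Since $H$ is nonsingular, $j$ is unique. We call it the \emph{common column}. All our lower bounds involving $\kappa$ or $\gamma$ come from the following theorem.

\begin{theorem}\label{thm:column}
A deterministic protocol that outputs the common column of every good input communicates more than $srmq/100$ bits on some good input.
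\end{theorem}

Suppose, for a contradiction, that some protocol is correct and uses at most $B=srmq/100$ bits on every good input. Set
\[
\ell=\lfloor s/(8r)\rfloor,\qquad K=2rQ^2,\qquad\Gamma=r^3dQ^3 .
\]
Then $\ell\ge1$ and $8r\ell\le s\le16r\ell$. We first give a sufficient condition for an input to be good.

\begin{lemma}\label{lem:good}
Suppose $G_t=G$ for all $t$ outside a set $F$ of at most $s/4$ servers, and every $G_t$ agrees with $G$ in column $j^*$. Suppose also that
\begin{equation}\label{eq:control}
z_j^2\le\frac{\Gamma^2}{\ell}\sum_{t\in F}\|(G_t-G)z\|^2\qquad\text{for all }j\ne j^*\text{ and }z\in\R^r .
\end{equation}
Then the input is good, with common column $j^*$.
\end{lemma}

\begin{proof}
Fix $x=(z,w)$ and let
\[
E=2d\,x^THx=\frac1s\sum_{t=1}^s\|w-\theta G_tz\|^2+(z_1+\cdots+z_r)^2 .
\]
At least half of the servers hold $G$, so $\|w-\theta Gz\|^2\le2E$. Therefore
\[
\theta^2\sum_{t\in F}\|(G_t-G)z\|^2\le2\sum_{t\in F}\|w-\theta G_tz\|^2+2|F|\,\|w-\theta Gz\|^2\le3sE\le64r\ell E .
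\]
By (\ref{eq:control}), $|z_j|\le8\sqrt r\,\Gamma dQ\sqrt E$ for $j\ne j^*$. Since $|z_1+\cdots+z_r|\le\sqrt E$, we get $\|z\|_1\le(1+16r^{3/2}\Gamma dQ)\sqrt E$. Also $\|w\|\le\sqrt{2E}+\|z\|_1$. Using $r\le d/8$,
\[
\|x\|\le\big(4+32r^{9/2}d^2Q^4\big)\sqrt E\le\tfrac12d^{13/2}Q^4\sqrt E .
\]
Hence $x^THx=E/(2d)\ge\|x\|^2/(d^{14}Q^8)$.
\end{proof}

\paragraph{The adversary.}
For each $G\in\{0,\ldots,Q-1\}^{m\times r}$ we construct an execution of the protocol. Every column index is \emph{alive} or \emph{dead}, and every server is \emph{free} or \emph{frozen}. A free server holds $G$. The input of a server is changed once, at the moment it is frozen. The adversary also maintains a positive semidefinite $r\times r$ matrix $M$.

Let $\tau_t$ be the string of bits that have crossed link $t$ so far. Let $R_t$ be the set of inputs on which server $t$ would have sent its bits in $\tau_t$, given the bits that it received. The set $R_t$ depends only on $t$ and $\tau_t$, and it contains the current input of server $t$. Replacing that input by another member of $R_t$ does not change the execution so far.

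For an alive column $j$, a \emph{$j$-witness} at server $t$ is a pair $(G',a)$ such that
\begin{itemize}
\item $G'\in R_t$, and $G'$ agrees with $G$ in every alive column other than $j$;
\item $a$ is a row index with $G'_{aj}\ne G_{aj}$.
\end{itemize}
Its \emph{vector} $\rho\in\R^r$ is row $a$ of $G'-G$ divided by $G'_{aj}-G_{aj}$. Thus $\rho=e_j+y$, where $y$ is supported on the dead columns, and $\|\rho\|^2\le rQ^2$. For any $y\in\R^r$, define
\[
\cost(y)=\sup\{\,|y\cdot z| : z^TMz\le1\,\}.
\]
This function is convex and satisfies the triangle inequality, and it can only decrease when $M$ grows. The cost of a witness with vector $e_j+y$ is $\cost(y)$. When another column dies, a $j$-witness remains a $j$-witness with the same vector.

To \emph{freeze} a free server with a witness $(G',a)$, we change its input to $G'$ and add $\rho\rho^T/\ell$ to $M$. To \emph{remove} column $j$ in phase $p$, we pick $\ell$ free servers that have $j$-witnesses of cost at most $pK$, freeze them with these witnesses, and declare $j$ dead. Ties are always broken by a fixed rule.

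\begin{center}
\fbox{\parbox{0.95\textwidth}{
\medskip
{\sc Adversary($G$)}

\smallskip
Start with all columns alive, all servers free and $M=0$. For phases $p=0,1,2,\ldots$:
\begin{enumerate}
\item Run the protocol for $\ell$ more bits.
\item Go through the alive columns $j$ in turn. Stop the whole procedure as soon as only one column is alive.
\begin{enumerate}
\item If fewer than $s/2$ servers have a $j$-witness, remove $j$. Call $j$ \emph{learned}.
\item Otherwise, if fewer than $s/4$ servers have a $j$-witness of cost at most $(p+1)K$, pick $\ell$ free servers that have $j$-witnesses, all of cost greater than $(p+1)K$. Remove $j$, and at the same time freeze each of these $\ell$ servers with one of its $j$-witnesses. Call $j$ \emph{repaired}.
\item Otherwise, leave $j$ alive.
\end{enumerate}
\end{enumerate}
}}
\end{center}

The counts in step 2 include frozen servers. Costs in step 2(b) are measured before either group of servers is frozen. At most $r-1$ columns die, and each accounts for at most $2\ell$ frozen servers. So at most $s/4$ servers are ever frozen, and before any removal the number is at most $2(r-2)\ell\le s/4-4\ell$. Every frozen input agrees with $G$ in all alive columns, and $M$ is supported on the dead columns.

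\begin{claim}\label{cl:invariant}
At the start of phase $p$, each alive column $j$ has witnesses of cost at most $pK$ at $s/4$ or more servers. Throughout phase $p$, while two or more columns are alive, any alive column can be removed, and the choice in step 2(b) can be made. Throughout phase $p$, every dead column $j$ has $\cost(e_j)\le1+pK$.
\end{claim}

\begin{proof}
We use induction on $p$. Initially each $R_t$ contains every matrix, so every server has a $j$-witness with vector $e_j$ and cost $0$.

Suppose the first assertion holds for $p$. Step 1 changes at most $\ell$ of the sets $R_t$. Removing other columns does not destroy $j$-witnesses or increase their costs. So while $j$ is alive in this phase, at least $s/4-\ell$ servers have a $j$-witness of cost at most $pK$. At least $3\ell$ of them are free, so $j$ can be removed.

In step 2(b), more than $s/4$ servers have $j$-witnesses that all cost more than $(p+1)K$. At least $4\ell$ of them are free, and none of them is among the servers used for the removal.

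Now suppose $j$ is removed, and let $\bar\rho=e_j+\bar y$ be the average of the $\ell$ witness vectors used for the removal. Let $M$ and $M'$ be the matrix before and after. By convexity, $\cost(\bar y)\le pK$ with respect to $M$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:update}
M'\succeq M+\bar\rho\bar\rho^T .
\end{equation}
For every $z$ we then have
\[
|z_j|\le|\bar\rho\cdot z|+|\bar y\cdot z|\le(1+pK)\sqrt{z^TM'z}.
\]
So $\cost(e_j)\le1+pK$ from this point on. Columns that died in earlier phases satisfy this bound by induction.

Finally, a column that survives step 2 has witnesses of cost at most $(p+1)K$ at $s/4$ or more servers. Later removals in the phase preserve this, which gives the first assertion for $p+1$.
\end{proof}

\begin{claim}\label{cl:stop}
The coordinator does not halt in the middle of step 1. The adversary stops with one alive column, after at most $B$ bits have been sent.
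\end{claim}

\begin{proof}
We show by induction that $p\ell\le B$ at the start of phase $p$, and that step 1 of this phase is completed with $(p+1)\ell\le B$. If $p\ell\le B$, then $p\le16r^2mq/100$, and so $1+pK\le\Gamma$.

Consider any moment of step 1, including its end, and any alive column $j^*$. By Claim \ref{cl:invariant}, we could now remove all the other alive columns, one after another. This would give an input that is consistent with the bits sent so far, with $\cost(e_j)\le\Gamma$ for all $j\ne j^*$. Let $F$ be its set of frozen servers. The vector used to freeze server $t$ is a row of $G_t-G$ divided by a nonzero integer, so
\[
z^TMz\le\frac1\ell\sum_{t\in F}\|(G_t-G)z\|^2 .
\]
Thus (\ref{eq:control}) holds. By Lemma \ref{lem:good}, this input is good, with common column $j^*$.

At least two columns are alive, so the bits sent so far are consistent with two good inputs that have different answers. The coordinator therefore cannot halt at this moment. At the end of step 1, the protocol has sent $(p+1)\ell$ bits on a good input, so $(p+1)\ell\le B$. This completes the induction. The number of phases is therefore bounded, and the adversary stops.
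\end{proof}

\begin{claim}\label{cl:learned}
At least $(r-1)/2$ columns are learned.
\end{claim}

\begin{proof}
In this proof, $M$ is restricted to the dead columns. It is then positive definite by Claim \ref{cl:invariant}. We follow its determinant, which we take to be $1$ at the start.

Suppose column $j$ dies in phase $p$. Let $M$, $M'$ and $\bar\rho=e_j+\bar y$ be as in (\ref{eq:update}). Let $P=M+\bar\rho\bar\rho^T$, as a matrix on the previously dead columns together with $j$. The substitution $z_j'=z_j+\bar y\cdot z$ has determinant $1$, and it turns $z^TPz$ into $z^TMz+(z_j')^2$. Hence $\det M'\ge\det P=\det M$.

Suppose now that $j$ is repaired, and let $\sigma=e_j+y$ be the vector of one of the $\ell$ additional witnesses. Then $\sigma\cdot z=z_j'+(y-\bar y)\cdot z$. With costs measured with respect to $M$,
\[
\sigma^TP^{-1}\sigma=1+\cost(y-\bar y)^2\ge\big(\cost(y)-\cost(\bar y)\big)^2>K^2 .
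\]
Let $X$ be the average of $\sigma\sigma^T$ over the additional witnesses. Then $M'\succeq P+X$, and
\[
\det M'\ge\det(P+X)\ge\big(1+\tr(P^{-1}X)\big)\det P\ge K^2\det M .
\]

So if $k$ columns are repaired, the final determinant is at least $K^{2k}$. On the other hand, each death increases the trace of $M$ by at most $2rQ^2=K$. The final matrix has order $r-1$ and trace at most $(r-1)K$, so its determinant is at most $K^{r-1}$. Hence $k\le(r-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:column}]
Say that server $t$ \emph{determines} column $j$ if $j$ is learned and, just before its removal, server $t$ is free and has no $j$-witness. Let $k_t$ be the number of columns that server $t$ determines. When a column is learned, more than $s/2$ servers have no witness for it, and at most $s/4$ servers are frozen. Let $\tau_t$ now denote the contents of link $t$ when the adversary stops. By Claims \ref{cl:stop} and \ref{cl:learned}, for every $G$,
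\begin{equation}\label{eq:sums}
\sum_{t=1}^sk_t\ge\frac s4\cdot\frac{r-1}2\ge\frac{sr}{16},\qquad\sum_{t=1}^s|\tau_t|\le B .
\end{equation}

Fix a server $t$. We encode $G$ in three parts.
\begin{enumerate}
\item The string $\tau_t$, with a marker inserted each time a column dies. This part ends at marker number $r-1$ and takes at most $2(|\tau_t|+r)$ bits.
\item The columns in their order of death, with the survivor last, and one bit per column saying whether server $t$ determines it. This takes $r(\lceil\log r\rceil+1)$ bits.
\item The entries of the columns that server $t$ does not determine. This takes $(r-k_t)mq$ bits.
\end{enumerate}
The decoder recovers the columns in reverse order of death, beginning with the survivor. Suppose it reaches a column $j$ that server $t$ determines. From the first part it knows the set $R_t$ at the time $j$ died. It has already recovered all the other columns that were alive at that time. It picks any $G'\in R_t$ that agrees with $G$ in those columns. Such a matrix exists because server $t$ was free, so that $G\in R_t$. Since server $t$ had no $j$-witness, $G'$ also agrees with $G$ in column $j$.

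The code is prefix-free. For uniformly random $G$, its expected length is therefore at least $rmq$, which gives
\[
mq\,\E k_t\le2\,\E|\tau_t|+r(\lceil\log r\rceil+3).
\]
Since $d\ge512$ and $r\le d/8$, we have $\lceil\log r\rceil+3\le m/32$. Summing over $t$ and using (\ref{eq:sums}),
\[
\frac{srmq}{16}\le2B+\frac{srm}{32}.
\]
Thus $B\ge srmq/64$, which contradicts $B=srmq/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q$ be the largest integer with $d^{14}2^{8q}\le\kappa$. As $\kappa\ge d^{15}$ and $d\ge512$, we have $q\ge1$ and $q=\Theta(\log\kappa)$. Every good input is then a consistent instance of ${\rm LS}(\kappa,1/3)$. Multiplying (\ref{eq:system}) by $2dQ$ gives integer entries with $O(\log\kappa)$ bits.

If $x=(z,w)$ is within $1/3$ of the vector (\ref{eq:solution}), then $z_j-z_{j'}\ge\frac12-\frac{\sqrt2}3>0$ for all $j'\ne j$. So the largest coordinate of $z$ identifies the common column. Theorem \ref{thm:column} now gives a lower bound of $srmq/100=\Omega(sd\min\{s,d\}\log\kappa)$.
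\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:upper} gives the upper bound, and Theorem \ref{thm:lower} gives the lower bound $\Omega(sd^2\log\kappa)$. If $\eps\ge1/\kappa$, this term dominates and we are done.

For $\eps<1/\kappa$ we use mean estimation, as in \cite{AK21}. A direct count avoids their restriction on $s$. Let $n=\lfloor1/(\eps\sqrt d)\rfloor$, so that $n\ge3\eps^{-1/2}$. Take $A_t=I$ and $b_t\in\eps\{0,\ldots,n-1\}^d$. Then $x^*$ is the average of the $b_t$.

A protocol of cost $C$ has at most $2^C$ complete transcripts, and the inputs with a given transcript form a product set $S_1\times\cdots\times S_s$. Let $\eps\omega_{ti}$ be the difference between the largest and smallest $i$-th coordinates in $S_t$. One output is correct on the whole product set, so $\sum_t\omega_{ti}\le2s$ for each $i$. By the inequality of arithmetic and geometric means, the product set has at most $\prod_{t,i}(\omega_{ti}+1)\le3^{sd}$ elements. Hence $C\ge sd\log(n/3)\ge\frac12sd\log(1/\eps)$.
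\end{proof}

\section{Strongly Convex Optimization and Principal Components}

In this section we derive Theorems \ref{thm:convex} and \ref{thm:pca} from the same hard inputs.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\kappa_0=\kappa/400$, so that $\kappa_0\ge d^{15}$. Given an instance of ${\rm LS}(\kappa_0,1/3)$, put
\[
f_t(x)=\tfrac14\|A_tx-b_t\|^2+\frac{\|x\|^2}{2\kappa}.
\]
Then $I/\kappa\preceq\nabla^2f_t\preceq I$, and $\nabla^2f=H/2+I/\kappa\succeq(200/\kappa)I$. The minimizer $\hat x$ of $f$ satisfies $(H/2+I/\kappa)\hat x=Hx^*/2$. Hence $\|\hat x\|\le\|x^*\|\le1$, and
\[
\|\hat x-x^*\|=\|(H/2+I/\kappa)^{-1}x^*\|/\kappa\le1/200 .
\]
If $f(x)\le f(\hat x)+1/\kappa$, strong convexity gives $\|x-\hat x\|\le1/10$, so $\|x-x^*\|\le1/3$. The result follows from Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pca}]
For the upper bound, each server sends $C_t$ with its entries rounded to multiples of $\gamma/(100d)$. This takes $O(sd^2\log(1/\gamma))$ bits in all and changes the average by at most $\gamma/100$ in norm. By the $\sin\theta$ theorem of Davis and Kahan \cite{DK70}, if two symmetric matrices differ by $\eta$ in norm and one has top eigengap at least $\gamma$, then the sine of the angle between their top eigenvectors is at most $2\eta/\gamma$. So the top eigenvector of the rounded average is a valid output.

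For the lower bound, choose $q$ as in the proof of Theorem \ref{thm:lower} with $\kappa=1/\gamma$, and take a good input with common column $j$. Let $\hat A_t$ be $A_t$ without its last row, and let $C_t=I-\hat A_t^T\hat A_t$. The matrix $\hat H=\frac1s\sum_t\hat A_t^T\hat A_t$ has $x^*$ in its kernel.

The deleted row is the same at every server, so $H-\hat H$ has rank one. By interlacing, the second smallest eigenvalue of $\hat H$ is at least the smallest eigenvalue of $H$, which is at least $\gamma$. Thus $\frac1s\sum_tC_t=I-\hat H$ has top eigenvector $u=x^*/\|x^*\|$ and eigengap at least $\gamma$.

By (\ref{eq:solution}), the part of $u$ outside coordinate $j$ has norm at most $1/\sqrt d$. A unit vector $v$ with $|u\cdot v|\ge0.9$ therefore has $|v_j|\ge0.9-1/\sqrt d>1/\sqrt2$. So $v$ identifies the common column, and Theorem \ref{thm:column} gives the bound $\Omega(sd^2\log(1/\gamma))$.
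\end{proof}

\end{document}
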